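# Resolving Power of Rational and Polynomial Probes in Hermitian Matrix Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite positivity test on the planar loop equations of a Hermitian one-matrix model accepts a neighbourhood of the true solutions. We determine the size and shape of this neighbourhood for polynomial potentials of any degree. Near a regular solution it is comparable to a box whose sides are given by the Green function of the support, evaluated between the probe nodes and the dressed saddles. The bounds are two-sided, cover Hankel and Pick matrices together, and are uniform in the number and positions of the nodes. At a maximum of the effective potential, one side of the box is the square of the other. We deduce the exact exponential rate of the Hankel bootstrap when all solutions are regular, and a trade-off between selectivity and conditioning for the Pick bootstrap. If any solution is critical, convergence is no faster than a power of the cutoff $K$. For the quartic model we find the rate at every coupling. In particular, the error is of order $K^{-4}$ throughout the double-well range $1/15<g<1/4$.

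## 1 Introduction

The Hermitian one-matrix model is a standard testing ground for large-$N$ methods, because its planar limit is governed by an algebraic curve [1, 2]. One such method is the positivity bootstrap [3, 4]. It generates the high moments from the loop equations and discards those values of the low moments for which a Gram matrix fails to be positive.

One can ask which values survive all the tests, and which survive a test of finite size. Kazakov and Zheng [5] answered the first question: the survivors are the solutions with a positive eigenvalue density on the real axis. This paper concerns the second question, which determines the error of an actual calculation.

We take a real potential of degree $d\ge3$ and trial moments $\mathbf m$,

$$V(x)=\sum_{k=2}^d\frac{g_k}{k}x^k,\qquad \mathbf m=(m_1,\dots,m_{d-2}),\qquad m_0=1. \tag{1.1}$$

Convergence of the matrix integral is not assumed. The planar loop equation is solved by

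$$W=\frac{V'-y}{2},\qquad y^2=D=V'^2-4\mathcal Q,\qquad \mathcal Q(z)=\sum_{k=2}^dg_k\sum_{j=0}^{k-2}m_jz^{k-2-j}, \tag{1.2}$$

with $y\sim V'$ at infinity. The expansion $W=\sum_k m_kz^{-k-1}$ defines the higher moments. The Hankel and Pick tests require positive semidefiniteness of

$$H^{(K)}_{ij}=m_{i+j}\quad(0\le i,j\le K),\qquad P_{ij}=\frac{\overline{W(z_i)}-W(z_j)}{z_j-\bar z_i}, \tag{1.3}$$

where the nodes $z_1,\dots,z_n$ lie in the upper half-plane.

Let $\mathcal A_K$ be the set of $\mathbf m$ with $H^{(K)}\succeq0$. Let $\mathcal P$ be the set of *physical* $\mathbf m$, those for which $W$ is the Cauchy transform of a positive measure on $\mathbb R$. When $\mathcal P$ is nonempty, the error of the Hankel bootstrap is

$$\Delta_K=\sup_{\mathbf m\in\mathcal A_K}\operatorname{dist}(\mathbf m,\mathcal P). \tag{1.4}$$

The closest earlier work is that of Nassar [6], who introduced the Pick test for this model and called the nonbranching zeros of $y$ *dressed saddles*. At a regular real saddle $r$, the main result of [6] is

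$$\nabla_{\mathbf m}P(r+i\eta,r+i\eta)=\frac{\nabla_{\mathbf m}\mathcal Q(r)}{y'(r)\,\eta^2}+O(1), \tag{1.5}$$

where $P(z,z)$ is the one-node Pick matrix and $\nabla_{\mathbf m}\mathcal Q(r)$ is conormal to the filling-fraction manifold. This identifies the directions to which one diagonal entry is sensitive. The region accepted by a full matrix was studied there numerically, and a general trade-off between selectivity and conditioning was conjectured.

Two heuristic explanations of rapid convergence are also relevant. Lin [4] attributed it to polynomials that are nearly zero on the support. Berenstein and Rodriguez [7] related it, for one-variable integrals, to the small eigenvalues of the moment matrix. We know of no earlier proof of a rate for the planar model.

We determine the accepted region itself. To each saddle $r_a$ we attach a charge $\varepsilon_a(\mathbf m)$, the period of $W$ around it. The gradient of this charge is the coefficient of $\eta^{-2}$ in (1.5). With $G$ the Green function of the complement of the support, put

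$$\beta_a=\exp\Big(-\frac12\sum_{i=1}^n\big[G(r_a,z_i)+G(r_a,\bar z_i)\big]\Big). \tag{1.6}$$

The Hankel test corresponds to $K+1$ nodes at infinity. Up to constant factors, the accepted region is

$$\begin{aligned}
|\varepsilon_a|&\lesssim\beta_a^2 &&\text{at a nonreal saddle},\\
-\beta_a^2\lesssim\varepsilon_a&\lesssim\beta_a &&\text{at a maximum of the effective potential},\\
-\beta_a^2\lesssim\varepsilon_a& &&\text{at a minimum}.
\end{aligned} \tag{1.7}$$

The precise statement is Result 1 in Section 4.2. The unequal sides in the second line account for Lin's observation that the exact two-cut curve lies very close to one boundary of the allowed region [4].

When every physical solution is regular, we obtain the exact value of $\lim\Delta_K^{1/K}$ (Result 2). At a critical solution, which lies outside the construction of [6], we find the exact scale on which the Hankel test resolves the zeros of $D$ (Result 3). One critical solution is enough to rule out exponential convergence.

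For $V=\mu x^2/2+gx^4/4$ with $\mu=\pm1$ and $g\neq0$, these results cover every coupling at which a physical solution exists. Set

$$\lambda=\frac{\big|\sqrt{3b}-\sqrt{b+2\mu}\big|}{\sqrt{3b}+\sqrt{b+2\mu}},\qquad b=\sqrt{1+12g}, \tag{1.8}$$

and write $A\asymp B$ when $A/B$ is bounded above and below by positive constants.

| Couplings | Error $\Delta_K$ |
|---|---|
| $\mu=1,\ g>0$, or $\mu=-1,\ g>1/4$ | $\asymp\lambda^K$ |
| $\mu=1,\ -1/12<g<0$ | $\asymp\lambda^{K/2}$ |
| $\mu=1,\ g=-1/12$ | $\asymp K^{-6}$ |
| $\mu=-1,\ g=1/4$ | $\asymp K^{-3}$ |
| $\mu=-1,\ 1/15<g<1/4$ | $\asymp K^{-4}$ |
| $\mu=-1,\ g=1/15$ | $\asymp K^{-6}$ |
| $\mu=-1,\ 0<g<1/15$ | $e^{-\gamma K+o(K)}$, with $\gamma$ as in (4.4) |

The tools come from classical approximation theory. The relation between point masses and Christoffel functions is part of the moment problem [8]. Extremal functions on several intervals, built from Green functions with corrected periods, go back to Akhiezer and Widom [9]. Sums of Green functions such as (1.6) govern multipoint Padé approximation [10]. We use standard facts about harmonic measure [11].

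Section 2 introduces the charges, and Section 3 estimates the test functions. Sections 4 and 5 treat regular and critical solutions. Sections 6–8 work out the quartic and sextic models, and Section 9 concludes. Two longer arguments are given in the appendices.

## 2 Planar loop equations and saddle charges

We first describe the physical set, and then introduce coordinates transverse to it.

### 2.1 Physical solutions and their spectral curves

At a point $\mathbf m^*\in\mathcal P$, the function $y$ is analytic off the real axis. Hence

$$y=M\sqrt\sigma,\qquad S=\{x\in\mathbb R:\sigma(x)\le0\},\qquad \rho(x)=\frac{\operatorname{Im}y(x+i0)}{2\pi}, \tag{2.1}$$

where $\sigma$ is monic with $2s$ simple real zeros and $\deg M=d-s-1$.

The zeros of $M$ off the support $S$ are the *saddles*, and those on $S$ are the *critical zeros*. We call $\mathbf m^*$ *critical* if it has a critical zero. We call it *regular* if it has none and all its saddles are simple. Since $y=V'_{\rm eff}$, a simple real saddle is a *well* if $y'(r)>0$ and a *barrier* if $y'(r)<0$.

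The sets $\mathcal A_K$ are closed and decreasing, and $\bigcap_K\mathcal A_K=\mathcal P$ [5]. They are also bounded for $K\ge d$. Indeed, with $J=\lfloor d/2\rfloor$, positivity gives $|m_k|\le m_{2J}^{k/(2J)}$ for $k\le2J$. One of the two loop equations $\sum g_km_{k-1}=0$ and $\sum g_km_k=1$ has highest moment $m_{2J}$, and therefore bounds it. Consequently, every neighbourhood of $\mathcal P$ contains $\mathcal A_K$ for large $K$.

### 2.2 Short cuts and transverse coordinates

Fix a regular $\mathbf m^*$ and a number $\eta_0>0$. Around the saddles choose equal discs $\mathbb D_a$ of radius less than $\eta_0/2$, whose closed doubles are disjoint from each other and from $S$. In Sections 2–4, constants may depend on $V$, $\mathbf m^*$ and $\eta_0$. They do not depend on the nodes or on the trial point $\mathbf m$, which ranges over a small neighbourhood of $\mathbf m^*$.

At the trial point, $S$ has moved to a union $S_{\mathbf m}$ of $s$ intervals. These carry a positive density $\rho_{\mathbf m}\asymp|\sigma_{\mathbf m}|^{1/2}$. The double zeros may split. By Weierstrass preparation, on $\mathbb D_a$,

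$$y(z)=u_a(z)\sqrt{(z-c_a)^2-\delta_a}, \tag{2.2}$$

where $u_a,c_a,\delta_a$ depend analytically on $\mathbf m$, and $u_a$ is analytic and nonzero on $\mathbb D_a$. At $\mathbf m^*$ we have $c_a=r_a$, $\delta_a=0$ and $u_a(r_a)=y'(r_a)$.

We join $c_a\pm\sqrt{\delta_a}$ by a straight *short cut*. Throughout, $W$ is the branch analytic off $S_{\mathbf m}$ and the short cuts, and the nodes lie off these cuts.

Let $L(f)=\frac1{2\pi i}\oint fW\,dz$, where the contour surrounds the cuts but no pole of $f$. Write $d\varpi=\frac2\pi\sqrt{1-t^2}\,dt$ on $[-1,1]$. The identity

$$\sqrt{w^2-\delta}=w-\frac\delta2\int\frac{d\varpi(t)}{w-t\sqrt\delta}$$

gives the exact decomposition

$$L(f)=\int_{S_{\mathbf m}}f\rho_{\mathbf m}\,dx+\sum_aL_a(f),\qquad L_a(f)=\frac{\delta_a}4\int(u_af)\big(c_a+t\sqrt{\delta_a}\big)\,d\varpi(t). \tag{2.3}$$

The *charge* of a saddle is the filling fraction of its short cut,

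$$\varepsilon_a=L_a(1)=\tfrac14u_a(c_a)\,\delta_a\,\big(1+O(\delta_a)\big). \tag{2.4}$$

Conjugate saddles have conjugate charges. Since $\nabla_{\mathbf m}W=\nabla_{\mathbf m}\mathcal Q/y$, a residue calculation at $\mathbf m^*$ gives

$$\nabla_{\mathbf m}\varepsilon_a=\frac{\nabla_{\mathbf m}\mathcal Q(r_a)}{y'(r_a)}. \tag{2.5}$$

The variation $\delta\mathcal Q$ ranges over all real polynomials of degree at most $d-3$, and there are at most $d-2$ saddles. By Lagrange interpolation the covectors (2.5) are always independent. The charges are therefore part of a local coordinate system.

If $\delta_a\ne0$, the short cut has nonreal branch points unless $r_a$ is real and $\delta_a>0$. In that case its density has the sign of $u_a$. Thus, near $\mathbf m^*$,

$$\mathcal P=\{\varepsilon_a\ge0\text{ at wells},\ \ \varepsilon_a=0\text{ at all other saddles}\}. \tag{2.6}$$

A well with $\varepsilon_a>0$ will be called *filled*.

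## 3 Positivity tests and Green functions

By (2.3), a test detects a charge through functions that are small on the support and large at the saddle. We now determine how large they can be.

### 3.1 Hankel and Pick positivity as one test

Allow repeated nodes and nodes at infinity, and set

$$T(x)=\prod_{z_i\ne\infty}\frac{(x-z_i)(x-\bar z_i)}{1+|z_i|^2}. \tag{3.1}$$

A *test function* is a ratio $N/T$, where $N$ is a polynomial of degree at most $2n-2$ that is nonnegative on $\mathbb R$. The point $\mathbf m$ *passes* if $L\ge0$ on all test functions. It suffices to check $f_p=p^2/T$ for real $p$ of degree at most $n-1$. We write

$$\|p\|^2=\int_{S_{\mathbf m}}f_p\,\rho_{\mathbf m}\,dx.$$

For distinct finite nodes, $P_{ij}=L\big((\bar z_i-x)^{-1}(z_j-x)^{-1}\big)$. Partial fractions then show that passing means $P\succeq0$. For $K+1$ nodes at infinity it means $H^{(K)}\succeq0$. A point that passes also passes for every subset of the nodes.

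Let $G$ be the Green function of $\widehat{\mathbb C}\setminus S_{\mathbf m}$. Define

$$\begin{gathered}\Gamma(z)=\sum_i\big[G(z,z_i)+G(z,\bar z_i)\big],\qquad \beta_a=e^{-\Gamma(c_a)/2},\\ \Lambda_a=\sum_i\Big(1+\frac1{|c_a-z_i|}+\frac1{|c_a-\bar z_i|}\Big).\end{gathered} \tag{3.2}$$

A node is *distant* if it is at least $\eta_0$ away from $S$ and from every saddle. If all nodes are distant, then

$$\Lambda_a\le Cn,\qquad\beta_a\le e^{-n/C}. \tag{3.3}$$

### 3.2 Growth of the test functions

The function $|\sigma_{\mathbf m}f_p|\,e^{-\Gamma-2sG(\cdot,\infty)}$ is locally the modulus of an analytic function on $\widehat{\mathbb C}\setminus S_{\mathbf m}$, because the exponential cancels every pole. Its value at $z$ is therefore at most $\int|\sigma_{\mathbf m}|f_p\,d\omega_z$, where $\omega_z$ is harmonic measure.

On each interval of $S_{\mathbf m}$, the measure $\omega_z$ is bounded by the harmonic measure of that interval alone. Thus $d\omega_z\le C|\sigma_{\mathbf m}|^{-1/2}dx$ for $z\in\mathbb D_a$, and

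$$|f_p(z)|\le Ce^{\Gamma(z)}\|p\|^2\qquad(z\in\mathbb D_a). \tag{3.4}$$

Let $B_a$ be the analytic function on $\mathbb D_a$ with $|B_a|=e^{-\Gamma}$ and $B_a(c_a)=\beta_a^2$. The ratio $B_a/T$ has no zeros or poles there. Setting $\varphi=p\sqrt{B_a/T}$, we obtain

$$f_p=\varphi^2/B_a,\qquad|\varphi|\le C\|p\|\quad\text{on }\mathbb D_a. \tag{3.5}$$

At a real saddle, $\varphi$ is real on the real axis.

### 3.3 An extremal test function

The bound (3.4) is attained up to a constant. More precisely, there is an $n_0$ such that every node set with at least $n_0$ distant nodes admits a test function $F$ with

$$|F|\le Ce^{\Gamma}\ \text{ near }S_{\mathbf m},\qquad |F|\asymp e^{\Gamma}\ \text{ on every }\mathbb D_a. \tag{3.6}$$

Moreover, $hF$ is a test function for every nonnegative polynomial $h$ of degree at most $4d$.

**Correcting the periods.** Let $\omega^j(\zeta)$ be the harmonic measure of the $j$th interval. Fix a closed disc $\mathbb D_0$ in the upper half-plane, away from the $\mathbb D_a$.

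The functions $1,\omega^1,\dots,\omega^{s-1}$ are linearly independent on $\mathbb D_0$, by harmonic continuation to the boundary. Hence the sums of $s-1$ values of the vector $(\omega^1,\dots,\omega^{s-1})$ on $\mathbb D_0$ fill a ball in $\mathbb R^{s-1}$. By the inverse function theorem, its radius can be taken independent of $\mathbf m$. Sums of a fixed larger number $J\ge1$ of values therefore cover $\mathbb R^{s-1}/\mathbb Z^{s-1}$.

Put $n_0=J+2d+1$. Remove $n_0$ distant nodes and add $J$ nodes in $\mathbb D_0$, chosen so that the new node set $\tilde Z$ satisfies

$$\sum_{\zeta\in\tilde Z}\omega^j(\zeta)\in\mathbb Z,\qquad j=1,\dots,s. \tag{3.7}$$

The condition for $j=s$ follows from the others. Let $\tilde\Gamma$ and $\tilde T$ refer to $\tilde Z$.

**The function.** The flux of $\tilde\Gamma$ around the $j$th interval is $4\pi$ times the integer (3.7). There is therefore a single-valued analytic function $B$ off $S_{\mathbf m}$ with $|B|=e^{-\tilde\Gamma}$.

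By reflection symmetry, $\arg B$ is constant on each component of $\mathbb R\setminus S_{\mathbf m}$, and it changes by a multiple of $2\pi$ along the upper side of each interval. We may thus take $B>0$ on $\mathbb R\setminus S_{\mathbf m}$. The two boundary values of $B$ on $S_{\mathbf m}$ are reciprocal, so

$$R=B+B^{-1}+2$$

is rational. It has the form $N/\tilde T$, with $N\ge0$ on $\mathbb R$ and $\deg N\le2(n-n_0+J)$.

Take $F=N/T$. The choice of $n_0$ leaves room for the factor $h$. On the discs $\mathbb D_a$ and near $S_{\mathbf m}$, we have $|\tilde T/T|\asymp1$ and $|\Gamma-\tilde\Gamma|\le C$. Finally, $RB=(1+B)^2$, and the added nodes ensure that $|B|\le1-C^{-1}$ on $\mathbb D_a$. This proves (3.6).

## 4 Moment-space geometry of the allowed region

We now insert these estimates into (2.3).

### 4.1 Response of a short cut

Suppose that, for a small constant $\theta$,

$$\tau_a:=\Lambda_a|\varepsilon_a|^{1/2}\le\theta\qquad\text{for all }a. \tag{4.1}$$

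On $\mathbb D_a$ the Green function obeys $|\nabla_zG(z,\zeta)|\le C(1+|z-\zeta|^{-1})$. Hence $B_a=\beta_a^2(1+O(\tau_a))$ along the short cut. By Cauchy's estimates, $u_a$ and $FB_a$ are constant there to the same relative accuracy.

Put $\varphi_0=\varphi(c_a)$ and $\varphi_1=\varphi'(c_a)$. By (3.5),

$$\varphi\big(c_a+t\sqrt{\delta_a}\big)=\varphi_0+t\sqrt{\delta_a}\,\varphi_1+O(|\delta_a|\,\|p\|).$$

The measure $\varpi$ has mean $0$ and variance $1/4$, so (2.3) gives

$$L_a(f_p)=\frac{\varepsilon_a}{\beta_a^2}\Big[\varphi_0^2+\frac{\delta_a}4\varphi_1^2+O(\tau_a)\big(|\varphi_0|^2+|\delta_a|\,\|p\|^2\big)\Big]. \tag{4.2}$$

The first term is a point mass, and its derivative produces the pole in (1.5). At a barrier with $\varepsilon_a>0$, this mass is positive and cannot violate positivity. The violation comes from the second term, since then $\delta_a<0$. That term is quadratic in the charge.

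### 4.2 The two-sided bound

Accordingly, define

$$X_a=\begin{cases}\varepsilon_a^2/\beta_a^2&\text{if }r_a\text{ is real and }\varepsilon_a>0,\\ |\varepsilon_a|/\beta_a^2&\text{otherwise.}\end{cases} \tag{4.3}$$

**Result 1.** *Let $\mathbf m^*$ be regular. There are constants $\theta,C,n_0$ such that the following hold for all $\mathbf m$ near $\mathbf m^*$ and all node sets satisfying (4.1).*

*(a) If $X_a\le C^{-1}$ for all $a$, then $\mathbf m$ passes.*

*(b) If $\mathbf m$ passes, at least $n_0$ nodes are distant, and $X_a\le1$ at every filled well, then $X_a\le C$ for all $a$.*

*If all nodes are distant, as in the Hankel test, hypothesis (4.1) can be omitted.*

Some restriction on filled wells is unavoidable in (b), because filling a well is a physical deformation.

**Sufficiency.** If $r_a$ is real and $\varepsilon_a>0$, the terms of (4.2) containing $\varphi_0^2$ have a nonnegative sum. The remaining terms are $O(X_a\|p\|^2)$. In every other case the whole of (4.2) is $O(X_a\|p\|^2)$. Thus

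$$L(f_p)\ge\Big(1-C\sum_aX_a\Big)\|p\|^2,$$

which proves (a).

**Necessity.** Choose $a$ with the largest $X_a$. We may assume $X_a>1$, so that $r_a$ is not a filled well. Let $h_0=\prod_b(x-c_b)^4$, where the product runs over all saddles except $r_a$ and its conjugate. We use one of three test functions.

- If $r_a$ is real and $\varepsilon_a<0$, take $f=h_0F$. Then $L_a(f)=\varepsilon_a(h_0F)(c_a)(1+O(\theta))$.
- If $r_a$ is a barrier and $\varepsilon_a>0$, take $f=(x-c_a)^2h_0F$. Then $L_a(f)=\frac14\varepsilon_a\delta_a(h_0F)(c_a)(1+O(\theta))$, with $\delta_a<0$.
- If $r_a$ is nonreal, take $f=l^2h_0F$. Here $l$ is a real linear polynomial with $|l(c_a)|=1$, whose phase at $c_a$ makes $\varepsilon_af(c_a)$ negative. The conjugate pair contributes $2\varepsilon_af(c_a)(1+O(\theta))$.

By (3.6), the contribution is at most $-C^{-1}X_a$ in each case. The support contributes at most $C$. At any other saddle, the fourth-order zero of $h_0$ gives

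$$|L_b(f)|\le C|\varepsilon_b|^3\beta_b^{-2}\le C|\varepsilon_b|X_a.$$

Therefore

$$0\le L(f)\le C-\Big(C^{-1}-C\sum_b|\varepsilon_b|\Big)X_a.$$

This proves (b) once the neighbourhood of $\mathbf m^*$ is small.

**Distant nodes.** In (a), the hypothesis and (3.3) imply (4.1) if the constant in (a) is large enough.

In (b), let $\varepsilon=\max_a|\varepsilon_a|>0$. Any $k\le k_*:=\lfloor C^{-1}\theta\varepsilon^{-1/2}\rfloor$ of the nodes satisfy (4.1). If $n>k_*$, apply (b) to $k_*$ of them. This is allowed because dropping nodes only decreases each $X_a$. We obtain $\varepsilon\le Ce^{-k_*/C}$, which is false for small $\varepsilon$. Hence $n\le k_*$, and (4.1) holds.

### 4.3 Convergence rate of the Hankel bootstrap

At a physical point set $\gamma_a=G(r_a,\infty)$ for a barrier, and $\gamma_a=2G(r_a,\infty)$ for any other simple saddle.

**Result 2.** *If $\mathcal P$ is nonempty and all its points are regular, then*

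$$\lim_{K\to\infty}\Delta_K^{1/K}=e^{-\gamma},\qquad\gamma=\inf_{\mathbf m\in\mathcal P}\min_a\gamma_a(\mathbf m)>0. \tag{4.4}$$

**Lower bound.** Start from any $\mathbf m^*\in\mathcal P$ and turn on one charge, or one conjugate pair, of modulus $C^{-1}e^{-\gamma_aK}$. Take it positive at a barrier and negative otherwise. The displacement is exponentially small, and $G(c_a,\infty)$ depends analytically on $\mathbf m$. Thus $\beta_a\asymp e^{-KG(r_a,\infty)}$, and the point passes by Result 1(a). By (2.6), $\Delta_K\ge C^{-1}e^{-\gamma_aK}$.

**Upper bound.** We prove a local estimate that allows filled wells and critical zeros. Let $\mathbf m^*\in\mathcal P$ have simple saddles, and let $\vartheta>0$ be small. We claim that, for $\mathbf m\in\mathcal A_K$ close enough to $\mathbf m^*$, every saddle other than a filled well satisfies

$$|\varepsilon_a|\le C_\vartheta\,e^{-(\gamma_a-5\vartheta)K}. \tag{4.5}$$

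Let $S'$ be the union of $S$ with fixed short intervals around the filled wells. There are finitely many choices for this set of wells. Take the intervals so short that the Green function $G'$ of $S'$ satisfies $G'(r_a,\infty)\ge G(r_a,\infty)-\vartheta$ at the remaining saddles.

Repeat the necessity argument for those saddles, with $F$ and $X_a$ defined by $S'$. Near $\mathbf m^*$, the level curve $2G'(z,\infty)=\vartheta$ encloses all the other cuts. By (3.6), the integral over this curve is at most $Ce^{\vartheta K}$. This replaces the bound $C$ for the support, so $X_a\le Ce^{\vartheta K}$. Hypothesis (4.1) is removed as before, and (4.5) follows.

Now cover $\mathcal P$ by finitely many such neighbourhoods and use (2.6). This shows that $\Delta_K$ decays exponentially, so $\gamma>0$ by the lower bound. Letting $\vartheta\to0$ gives (4.4).

### 4.4 Node placement and conditioning

**The value of a node.** At a real saddle $r$, a node at $z$ multiplies $\beta$ by $e^{-G(r,z)}$. It is therefore worth $G(r,z)/G(r,\infty)$ additional rows of the Hankel matrix. This ratio tends to zero near the support and diverges near the saddle.

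In particular, add $k\ge3$ nodes at distance of order $\eta$ from a barrier to a fixed set of $n_0$ distant nodes. Then $\beta\asymp\eta^k$. Within the range (4.1), the two sides of the allowed band have widths of order $\eta^{2k}$ and $\eta^k$.

**The cost.** Take distinct finite nodes, at least $n_0$ of them distant, and a regular physical point with a real saddle $r$. Let $\widehat P$ be the Pick matrix normalized to unit diagonal. On $\mathbb R$ we can write $F=|\sum_iv_i/(z_i-x)|^2$, so that $v^\dagger Pv\le C$.

Since $P_{ii}\ge C^{-1}(1+|z_i-r|^2)^{-1}$, the Cauchy–Schwarz inequality gives

$$C^{-1}\beta^{-2}\le F(r)\le C\Lambda^2\sum_i|v_i|^2P_{ii}.$$

Hence $\lambda_{\min}(\widehat P)\le C\Lambda^2\beta^2$. As $\lambda_{\max}(\widehat P)\ge1$,

$$\operatorname{cond}(\widehat P)\ge C^{-1}(\Lambda\beta)^{-2}. \tag{4.6}$$

With $n$ distant nodes, confining the charge of a barrier to a band of width $w$ thus forces a condition number of at least $C^{-1}(nw)^{-2}$. This establishes, for potentials of any degree, the trade-off conjectured in [6].

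## 5 Critical spectral curves

When a saddle reaches the support, its Green function vanishes and the exponential gain is lost. We now find what replaces it in the Hankel test.

### 5.1 The resolution scale

Let $e$ be a critical zero of $\mathbf m^*\in\mathcal P$, and let $\nu\ge3$ be its order as a zero of $D$. Set

$$\ell_K(e)=K^{-2/\kappa},\qquad \kappa=\begin{cases}1&\text{if }e\text{ is an endpoint of }S,\\2&\text{if }e\text{ is interior to }S.\end{cases} \tag{5.1}$$

In this subsection the couplings may vary along with the moments. At a nearby point, $e$ splits into $\nu$ zeros. Let $c_e\in\mathbb R$ be their mean and $\ell_e$ their largest distance from it.

Along any sequence converging to the critical point with $\ell_e>0$, the functions $\ell_e^{-\nu/2}y(c_e+\ell_ew)$ have a subsequential limit $\hat y(w)$ on $|w|>1$, $\operatorname{Im}w>0$. Its square is a polynomial of degree $\nu$ whose zeros have mean zero and maximal modulus one. We call $\hat y$ *admissible* if it continues analytically to the upper half-plane and $\operatorname{Im}\hat y\ge0$ on the real axis.

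**Result 3.** *(a) There is a $\theta>0$ such that, for large $K$, a point near the critical one lies in $\mathcal A_K$ whenever $\ell_e\le\theta\,\ell_K(e)$ for every critical zero and all zeros of $D$ near the saddles have even multiplicity.*

*(b) Suppose that points of $\mathcal A_K$ converge to the critical point along a sequence $K\to\infty$, with $\ell_e/\ell_K(e)\to\infty$ for some $e$. Then every limit $\hat y$ at $e$ is admissible.*

Thus the test accepts any splitting on scales well below $\ell_K$, and rejects a fixed unphysical pattern of zeros on scales well above it. Part (b) is proved in Appendix A.

**Proof of (a).** Replace each cluster of zeros of $D$ by a $\nu$-fold zero at $c_e$. The result is $y_0^2$, where $y_0=M_0\sqrt{\sigma_0}$ has the same pattern of zeros on its cuts as the critical solution. Its density $\rho_0$ is therefore nonnegative. Outside the circles $|z-c_e|=\ell_K(e)$ we have $y=y_0(1+O(\theta))$, and the ratio $y/y_0$ is single-valued and analytic there.

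Let $p$ be real with $\deg p\le K$, and put $R=p^2M_0\sigma_0$. Expand $R$ in the Chebyshev polynomials of the interval containing $c_e$. Each of the $O(K)$ coefficients is at most twice the arcsine average of $|R|$, and hence at most $C\int p^2\rho_0$. Chebyshev polynomials of degree $O(K)$ are uniformly bounded on the circle around $c_e$. On that circle, therefore,

$$|R|\le CK\int p^2\rho_0,\qquad \ell_K(e)\,|\sigma_0|^{-1/2}\le\frac CK. \tag{5.2}$$

Now

$$L(p^2)-\int p^2\rho_0=-\frac1{4\pi i}\oint p^2(y-y_0)\,dz.$$

Collapse the contour onto the circles and the parts of the cuts outside them. The cuts contribute $O(\theta)\int p^2\rho_0$. So do the circles, by (5.2) and $|p^2y_0|=|R|\,|\sigma_0|^{-1/2}$. Hence $L(p^2)\ge0$ for small $\theta$.

### 5.2 Loss of exponential convergence

We return to fixed couplings. Let $M_1$ be the real factor of $M$ containing the saddles. Since $\mathbf m^*$ is critical, $\deg M_1\le d-3$.

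At a saddle $r$ of multiplicity $k$, the local monic factor of $D$ can be written uniquely as $A^2+R$, with $A$ monic of degree $k$ and $\deg R<k$. Modulo $(z-r)^k$, the first variation of $R$ equals $\delta\mathcal Q$ times a nonvanishing function. By Hermite interpolation, the equations $R=0$ at all saddles therefore define a manifold. Its tangent space contains $\delta\mathcal Q=M_1$.

Choose a curve $\mathbf m(t)$ in this manifold with that tangent. Along it, $\ell_e\le C|t|^{1/\nu}$. By Result 3(a), $\mathbf m(t)\in\mathcal A_K$ for $t=C^{-1}K^{-\alpha}$, where $\alpha=\max_e2\nu/\kappa$.

On the other hand, $M_1(e)\ne0$. At every point within $C^{-1}|t|$ of $\mathbf m(t)$, the zeros near $e$ therefore form an approximately regular $\nu$-gon. Since $\nu\ge3$, some of them are simple and nonreal, and the point is unphysical. We conclude that *if $\mathcal P$ contains a critical point, then*

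$$\Delta_K\ge C^{-1}K^{-\alpha},\qquad\alpha\le4d-6. \tag{5.3}$$

## 6 Quartic models with a single solution

Take $V=\mu x^2/2+gx^4/4$, with both $m_1$ and $m_2$ free. By the classification in [5], $\mathcal P$ is a single symmetric point for $\mu=1$, $g\ge-1/12$, and for $\mu=-1$, $g\ge1/4$. It is an arc for $\mu=-1$, $0<g<1/4$, and is otherwise empty.

The moments enter the discriminant through

$$D(z;\mathbf m)=D(z;\mathbf m^*)-4g(z\,\delta m_1+\delta m_2). \tag{6.1}$$

At a critical zero this implies

$$\ell_e\asymp|\delta m_1|^{1/(\nu-1)}+|e\,\delta m_1+\delta m_2|^{1/\nu}. \tag{6.2}$$

The upper bound is Rouché's theorem. The lower bound follows by evaluating $D$ and $D'$ at $e$ and using $c_e-e=O(|\delta\mathbf m|)$.

### 6.1 The regular one-cut phases

With $b=\sqrt{1+12g}$, the support is $[-B,B]$ and the saddles are $\pm r$, where

$$B^2=\frac{2(b-\mu)}{3g},\qquad r^2=-\frac{b+2\mu}{3g}.$$

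From $e^{G(z,\infty)}=|z+\sqrt{z^2-B^2}|/B$ we find $e^{-2G(r,\infty)}=\lambda$, as defined in (1.8).

For $g>0$ the saddles are imaginary, and Result 1 gives $\Delta_K\asymp\lambda^K$. For $-1/12<g<0$ they are barriers, and $\Delta_K\asymp\lambda^{K/2}$. In the latter case the lower bound on $m_2$ has error of order $\lambda^K$, and the upper bound has error of order $\lambda^{K/2}$.

### 6.2 The critical couplings

There are no saddles at the two critical couplings, so Result 3(a) requires only a bound on $\ell_e$.

**Merging cuts.** For $\mu=-1$ and $g=1/4$, we have $D(z;\mathbf m^*)=z^4(z^2-8)/16$. Every limit has the form $\hat y^2=-w^4/2+a_1w+a_0$.

The squares of its zeros sum to zero, so the zeros are not all real. Nor are they a double conjugate pair, which would produce a $w^2$ term. No limit is therefore admissible. By Result 3 and (6.2), $\mathcal A_K$ is comparable to the rectangle

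$$|m_1|\lesssim K^{-3},\qquad|m_2-4|\lesssim K^{-4}.$$

**Pure gravity.** For $\mu=1$ and $g=-1/12$, we have $D(z;\mathbf m^*)=(z^2-8)^3/144$. At one of the two edges, $|e\,\delta m_1+\delta m_2|\asymp|\delta\mathbf m|$. There $\ell_e\asymp|\delta\mathbf m|^{1/3}$, and $\hat y^2=a_3w^3+a_0$ has simple nonreal zeros. Result 3 gives $\Delta_K\asymp K^{-6}$.

**Locating the critical coupling.** An admissible cubic has three real zeros. Passing two zeros reverses the sign of $\hat y$, so the only admissible pattern is a simple edge followed by a double zero in the gap. In particular, an admissible $\hat y^2$ is not monotone on $\mathbb R$.

Now let $\mu=1$, $g=-1/12-t$ with $t>0$, and $v=z^2+2/(3g)$. Then

$$D=g^2v^3+4tv-4gm_1z+\text{const},$$

where the constant is adjusted by $m_2$. Setting the last two terms to zero gives $\ell_e\asymp t^{1/2}$. Thus $\mathcal A_K$ is nonempty for $t\le C^{-1}K^{-4}$.

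Conversely, take allowed points with $t\to0$ and $K\to\infty$. By Section 2.1 they converge to the critical solution. By reflection we may assume $m_1\ge0$, so that $D'(x)\ge t$ for real $x$ near $\sqrt8$. It follows that $\ell_e^2\ge C^{-1}t$ and that every limit $\hat y^2$ is monotone. Result 3(b) forces $t\le CK^{-4}$.

The tip of Lin's "peninsula" [4], computed from the full Hankel matrix, therefore overshoots $g=-1/12$ by an amount of order $K^{-4}$.

## 7 The asymmetric quartic

Let $\mu=-1$ and $0<g<1/4$. The arc $\mathcal P$ is parametrized by the barrier position $r$ through $D(r)=D'(r)=0$ [5, 6]. Along it,

$$\frac{dm_1}{dr}=\frac{D''(r)}{4g}=\frac{15g^2r^4-12gr^2+1-4g}{2g},\qquad\frac{dm_2}{dm_1}=-r. \tag{7.1}$$

For $g\ge1/15$ the arc is $|r|\le r_c$, where $r_c$ is the first positive zero of $dm_1/dr$.

### 7.1 The transition at $g=1/15$

A physical point that is not regular has a real zero $r\ne0$ of order at least three. Matching coefficients gives

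$$D=g^2r^3(z-r)^3(v^3-av-2a),\qquad v=1+\frac zr,\qquad a=\frac2{gr^2}-3.$$

The cubic must have real zeros, so $a=0$ or $a\ge27$. Together with $D''(r)=0$, the first option gives $g<0$, and the second gives $1/15\le g<1/4$.

For $g<1/15$ every physical point is therefore regular, and Result 2 applies.

For $1/15<g<1/4$, the two ends of the arc have a cubic edge and no saddles. Start from the end $r=r_c$, where $m_1$ is maximal, and take

$$\delta m_1=C^{-1}K^{-4},\qquad\delta m_2=-r_c\,\delta m_1.$$

This point lies in $\mathcal A_K$ by (6.2) and Result 3(a). Appendix B proves the matching upper bound. Hence

$$\Delta_K\asymp\max_{\mathcal A_K}m_1-\max_{\mathcal P}m_1\asymp K^{-4},\qquad\frac1{15}<g<\frac14. \tag{7.2}$$

Exponential convergence thus fails on an open interval of couplings, although the potential is confining and its equilibrium solution is regular. The value $g=0.1$ used in [6] lies in this interval. The value $g=1/16$ used in [4] lies just below it.

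At $g=1/15$, the bound (5.3) and Appendix B give $\Delta_K\asymp K^{-6}$.

### 7.2 Leading constants for the width of the band

At an interior point of the arc there is a single saddle, and we drop its index. For distant nodes define

$$\mathcal K_0=\max_p\frac{p(c)^2}{T(c)\|p\|^2},\qquad\mathcal K_1=\max_{p(c)=0}\frac{p'(c)^2}{T(c)\|p\|^2}.$$

Both are of order $\beta^{-2}$ by Section 3. As $n\to\infty$, the allowed band is

$$-\frac{1+o(1)}{\mathcal K_0}\le\varepsilon\le(1+o(1))\sqrt{\frac{|u(c)|}{\mathcal K_1}}. \tag{7.3}$$

To prove this, use Result 1 to restrict to $-C\beta^2\le\varepsilon\le C\beta$. Then $\tau\to0$, and (4.2) gives

$$L(f_p)=(1+o(1))\|p\|^2+(1+o(1))\frac{\varepsilon\varphi_0^2}{\beta^2}-\frac{\varepsilon^2\varphi_1^2}{|u(c)|\beta^2}.$$

For $\varepsilon<0$ the last term is negligible, which gives the left endpoint. For $\varepsilon\asymp\beta$ the coefficient of $\varphi_0^2$ diverges, so a violating polynomial has $\varphi_0=o(\|p\|)$. Subtracting a multiple of the maximizer of $\mathcal K_0$ makes it vanish at $c$ and changes it by $o(\|p\|)$. This gives the right endpoint.

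**The Hankel test on $m_1=0$.** Here $c=0$. The contour estimate of Section 5.1, applied at the simple edges, shows that replacing $\rho_{\mathbf m}$ by the symmetric density changes $\|p\|^2$ by a factor $1+O(K^2|\varepsilon|)$.

Under the symmetric density, $x^2$ has a semicircle law with mean and variance $1/g$. Write $g^{-1/2}=\xi+\xi^{-1}$ with $0<\xi<1$. The orthonormal polynomials of this law have modulus

$$U_j=\frac{\xi^{-j}-\xi^{j+2}}{1-\xi^2}$$

at the origin. Put $\Sigma_j=\sum_{i\le j}U_i^2$. Even polynomials determine $\mathcal K_0$, and odd polynomials determine $\mathcal K_1$ through the Christoffel–Darboux formula:

$$\mathcal K_0=\Sigma_{\lfloor K/2\rfloor},\qquad\mathcal K_1=\sqrt g\sum_{j\le(K-1)/2}\frac{\Sigma_j^2}{U_jU_{j+1}}.$$

To leading order, $u(0)=-\sqrt{1-4g}$ and $\varepsilon=g\,\delta m_2/u(0)$. Summing the geometric series in (7.3), we obtain

$$-(A+o(1))\,\xi^{\lfloor(K-3)/2\rfloor}\le m_2-\frac1g\le(A+o(1))\,\xi^{2\lfloor K/2\rfloor},\qquad A=\frac{(1-\xi^2)^3(1-\xi^4)}{\xi^2}. \tag{7.4}$$

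In the language of [6], the narrow upper side is the one excluded by gap reality, and the wide lower side is the one excluded by analyticity.

## 8 The sextic: several saddles

Result 1 applies directly to the two explicit sextic solutions of [6], with all four low moments free.

For $V=x^6/6+5x^4/4-3x^2/16$, the support is $[-1,1]$ and the saddles are $\pm i/\sqrt2$ and $\pm i\sqrt5$. Near this solution, $\mathcal A_K$ is comparable to the product of discs

$$|\varepsilon_1|\lesssim(2-\sqrt3)^K,\qquad|\varepsilon_2|\lesssim(11-2\sqrt{30})^K.$$

Different conormal directions therefore contract at different exponential rates.

For $V=(x^3-q^2x)^2/6$ with $q^3>\sqrt{27}$, the equilibrium support is the three-cut set $\{|x^3-q^2x|\le2\}$. Its barriers $\pm q/\sqrt3$ share the value $G_0=G(\pm q/\sqrt3,\infty)$, given by $\cosh3G_0=q^3/\sqrt{27}$. A transverse slice of $\mathcal A_K$ through this point is locally comparable to

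$$-e^{-2KG_0}\lesssim\varepsilon_\pm\lesssim e^{-KG_0}.$$

## 9 Conclusion

The conormals measured by (1.5) are the gradients of the saddle charges. In these coordinates a finite positivity test accepts a box, whose sides are set by the Green function between the nodes and the saddles. Negative and complex charges are detected at first order. A positive charge on a barrier is detected only at second order, which halves the exponent.

At a critical zero, the Hankel test resolves distances $K^{-2}$ at an edge and $K^{-1}$ in the bulk. The bootstrap must retain every filling fraction, so one critical member of the family makes the global convergence no faster than a power.

Two cases remain open. Beyond the quartic, we have determined the resolution scale and the lower bound (5.3) for critical potentials, but not the exact exponent of $\Delta_K$. Results 1 and 2 also assume that the saddles are simple.

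## A The scaling limit at a critical zero

We prove Result 3(b). Write $\ell=\ell_e$, $c=c_e$ and $w=(z-c)/\ell$. The hypothesis is $K\ell^{\kappa/2}\to\infty$.

**Localizing polynomials.** Define the Fejér polynomial $\Phi_k$, of degree $k-1$, by

$$\Phi_k(\sin^2\phi)=\frac{\sin^2k\phi}{k^2\sin^2\phi}.$$

For $k\ge2$ it satisfies $|\Phi_k|\le C^k$ on bounded sets, and

$$\begin{aligned}0\le\Phi_k(t)&\le(1+k^2t/C)^{-1}&&(0\le t\le1),\\ \Phi_k(t)&=1-\tfrac13(k^2-1)t+O(k^4|t|^2)&&(k^2|t|\le1).\end{aligned} \tag{A.1}$$

In the bulk take $\psi=(z-c)^2/R^2$. At an edge take $\psi=(z-c)(z-c')/R^2$, where $c'$ is a fixed point in the adjacent component of $\mathbb R\setminus S$. The constant $R$ is large.

We also need a fixed real polynomial $\Xi$ that vanishes at every other zero of the limiting discriminant, with $\Xi(e)=1$ and $|\Xi|\le1$ on $[e-R,e+R]$. To construct it, choose a polynomial with the required zeros, with value $1$ and derivative $0$ at $e$. Then multiply by a high power of $1-(z-e)^2/R^2$.

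Choose even integers $N\to\infty$ so slowly that $\sqrt N=o(K\ell^{\kappa/2})$ and $N\ell\to0$. Put $k=\lceil(N\ell^\kappa)^{-1/2}\rceil$ and

$$E(z)=\big[\Phi_k(\psi(z))\,\Xi(z-c+e)^k\big]^N.$$

This is a square of degree $O(kN)=o(K)$. Hence $L(q(w)^2E)\ge0$ eventually, for each fixed real polynomial $q$.

**Passing to the limit.** Collapse the contour in $L(f)=-\frac1{4\pi i}\oint fy\,dz$ onto three kinds of pieces.

1. *Small fixed circles around the other zeros of the limiting discriminant.* Their radii can be chosen so that $|E|\le2^{-kN}$ on them. Their contribution is smaller than any power of $\ell$.
2. *The circle $|w|=2$.* By (A.1) and $kN\ell^2\to0$, the polynomial $E$ converges locally uniformly in $w$ to a function $\chi(w)$. In the bulk $\chi=e^{-aw^2}$. At an edge $\chi=e^{\pm aw}$, decaying towards the support. In both cases $a>0$.
3. *The real cuts outside these circles.* There $C^{-1}|x-c|^\kappa\le\psi\le1$. Hence $0\le E\le(1+|w|/(CN))^{-N}$, while $|y|\le C(\ell|w|)^{\nu/2}$. The bound on $E$ decreases with $N$, so dominated convergence applies.

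Extend $\hat y$ to the lower half-plane by reflection. Dividing by $\ell^{1+\nu/2}$ gives $\hat L(q^2\chi)\ge0$ for all real $q$, where

$$\hat L(f)=-\frac1{4\pi i}\oint_{|w|=2}f\hat y\,dw+\frac1{2\pi}\int_{|x|>2}f(x)\operatorname{Im}\hat y(x+i0)\,dx.$$

**Positivity of the limit.** By Hamburger's theorem [8], the numbers $\hat L(w^j\chi)$ are the moments of a positive measure $\varrho$. They are bounded by $C^{j+1}j!$. The functions $\int e^{-itx}d\varrho(x)$ and $\hat L(e^{-itw}\chi)$ are therefore analytic in a strip around the real $t$-axis. They have the same Taylor series, so they coincide.

A Laplace transform shows that

$$\mathcal C(z)=\hat L\Big(\frac{\chi(w)}{z-w}\Big)$$

equals the Cauchy transform $\mathcal C_\varrho(z)$ for $\operatorname{Im}z>2$. By analytic continuation, the same holds for $|z|>2$ in the upper half-plane.

For $|z|<2$, the same integral defines an analytic function $\mathcal C_{\rm in}$ that is real on $(-2,2)$. The jump across the upper semicircle is

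$$\mathcal C_\varrho-\mathcal C_{\rm in}=-\tfrac12\chi\hat y.$$

This continues $\hat y$ analytically to the upper half-disc. Since $\operatorname{Im}\mathcal C_\varrho\le0$ and $\chi>0$ on $\mathbb R$, it also gives $\operatorname{Im}\hat y\ge0$ on $(-2,2)$. As $\hat y^2$ has no zeros with $|w|>1$, the inequality holds on all of $\mathbb R$. Thus $\hat y$ is admissible.

## B The ends of the asymmetric quartic family

We prove the upper bounds of Section 7.1 for $1/15\le g<1/4$. By compactness it suffices to consider a sequence $\mathbf m\in\mathcal A_K$ converging to a point of $\mathcal P$. At a regular limit, the distance to $\mathcal P$ is exponentially small by (4.5). Suppose therefore that the limit is an end of the arc, with cubic edge $e$. After passing to a subsequence, $K^2\ell_e$ is either bounded or divergent.

At $g=1/15$, the end $r=r_c=1$ has

$$D=g^2(z-1)^3(z-5)(z+4)^2,$$

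with a well at $-4$. The charge $\varepsilon_{\rm w}$ of this well and $\zeta=e\,\delta m_1+\delta m_2$ are local coordinates. By (7.1), the arc satisfies $\varepsilon_{\rm w}\asymp\ell_e^2$ and $\zeta=O(\ell_e^3)$. The other end is its mirror image.

**Bounded $K^2\ell_e$.** Equation (6.2) gives $|\delta\mathbf m|\le CK^{-4}$, which suffices for $g>1/15$. For $g=1/15$, it also gives $|\zeta|\le CK^{-6}$, and (4.5) gives $\varepsilon_{\rm w}\ge-Ce^{-K/C}$. The distance to the arc is then at most $CK^{-6}$.

**Divergent $K^2\ell_e$.** By Result 3(b) and the description of admissible cubics in Section 6.2, the three zeros are a real edge $e'$ and a pair $c\pm\sqrt\delta$, with $c$ in the gap. Moreover,

$$t:=|c-e'|\asymp\ell_e,\qquad X:=|\delta|/t^2\to0.$$

Near $c$ the form (2.2) holds with $u(c)<0$ and $|u(c)|\asymp\sqrt t$. The polynomial $D$ has a local minimum near $c$, with value $O(t|\delta|)$. Shifting $m_2$ turns this minimum into a double zero with $D''>0$, which gives a point of the arc by (7.1). Hence

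$$\operatorname{dist}(\mathbf m,\mathcal P)\le CXt^3. \tag{B.1}$$

For $g=1/15$ this also shows that the well is filled. In all cases, the cuts other than the short cut at $c$ are therefore real, with density at most $C|x-e'|^{1/2}(|x-e'|+t)$.

Assume $\delta\ne0$, and take the edge function $\psi$ of Appendix A based at $e'$. Use the test function

$$f=\begin{cases}\Phi_k(\psi)^6,&\delta>0,\\(x-c)^2\,\Phi_k(\psi)^6,&\delta<0,\end{cases}$$

where $k$ is the largest integer with $k\le K/6$ and $k\sqrt{tX}\le\theta$. Note that $k\sqrt t\to\infty$. By (A.1), the real cuts contribute at most $Ct^{5/2}$ in the first case and $Ct^{9/2}$ in the second.

At the short cut, $-\psi(c)\asymp t$. The formula

$$\Phi_k(-\sinh^2\phi)=\frac{\sinh^2k\phi}{k^2\sinh^2\phi}$$

gives $\Phi_k(\psi(c))\ge e^{k\sqrt t/C}$. It also shows that $u\,\Phi_k(\psi)^6$ has logarithmic derivative $O(k/\sqrt t)$ there, so this function is constant along the short cut up to a factor $1+O(\theta)$. By (2.3), the short cut contributes at most

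$$-C^{-1}Xt^{5/2}e^{k\sqrt t/C}\qquad\text{or}\qquad-C^{-1}X^2t^{9/2}e^{k\sqrt t/C},$$

respectively. Positivity therefore requires $X^2\le Ce^{-k\sqrt t/C}$.

If $k$ were limited by the condition $k\sqrt{tX}\le\theta$, this would give $X^2\le C\exp(-X^{-1/2}/C)$, which is false for small $X$. Hence $k=\lfloor K/6\rfloor$, and (B.1) yields

$$\operatorname{dist}(\mathbf m,\mathcal P)\le Ct^3e^{-K\sqrt t/C}\le CK^{-6}.$$

Together, the two cases give $\Delta_K\le CK^{-4}$ for $1/15<g<1/4$, and $\Delta_K\le CK^{-6}$ at $g=1/15$.
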